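\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[width=5.65in,height=7.85in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\OO{{\mathcal{O}}}
\def\pp{{\mathfrak p}}
\def\mm{{\mathfrak m}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Lot}{\otimes^{\mathbf L}_S}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
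\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[A sharp form of Ziegler's conjecture]{A sharp form of Ziegler's conjecture on generic cuts of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ziegler conjectured, and Abe and Denham proved, that the logarithmic $1$-forms of a free arrangement restrict onto those of a generic cut of dimension at least three, with the same number of generators. We give a necessary and sufficient condition for the restriction of logarithmic forms to be surjective in all orders up to $p$. It applies to every essential multiarrangement over any field and to every subspace on which the hyperplanes stay distinct. When it holds, we determine the graded Betti numbers of the cut. We show that Ziegler's statement needs genericity only in codimension three, that his count of generators characterizes freeness, and that generic cuts of tame arrangements are tame. We also compute the projective dimension of the $1$-forms on a generic cut of an arbitrary arrangement, and show that Ziegler's conjecture on criticality fails by an arbitrarily large margin in rank three.
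\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $\ell$ over an arbitrary field $\K$, with coordinate ring $S=\K[x_1,\ldots,x_\ell]$. Write $\Omega^p_V$ for the module of polynomial $p$-forms, graded so that $\deg dx_i=0$. Consider an essential arrangement $\A$ of linear hyperplanes $H=\ker\alpha_H$ in $V$. Each hyperplane may carry a multiplicity $m(H)\ge1$, which we omit from the notation, and $\A$ is \textbf{simple} if all multiplicities equal one. With $Q:=\prod_{H}\alpha_H^{m(H)}$, the \textbf{module of logarithmic $p$-forms} is
\[
\Omega^p(\A):=\Big\{\omega\in\frac1Q\Omega^p_V\ \Big|\ Q\,d\alpha_H\wedge\omega\in\alpha_H^{m(H)}\Omega^{p+1}_V\ (\forall H\in\A)\Big\}.
\]
The arrangement is \textbf{free} with exponents $(d_1,\ldots,d_\ell)$ if $\Omega^1(\A)\cong\bigoplus_i S[d_i]$. It is \textbf{tame} if $\pd\Omega^p(\A)\le p$ for all $p$. The elements $Y$ of the intersection lattice $L(\A)$ are called \textbf{flats}, and $\A_Y$ consists of the hyperplanes containing $Y$.

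\begin{define}
A subspace $X\subseteq V$ is \textbf{transverse} to a flat $Y$ if $X+Y=V$. It is \textbf{$r$-generic} if it is transverse to all flats of codimension at most $r$, and \textbf{generic} if it is $(\dim X)$-generic.
\end{define}

Thus $X$ is $2$-generic exactly when the intersections $H\cap X$ are distinct hyperplanes of $X$. Unless we say otherwise, $X$ is a proper $2$-generic subspace, and
\[
k:=\dim X\ge2,\qquad c:=\ell-k\ge1,\qquad R:=\K[X].
\]
The \textbf{cut} $\A\cap X:=\{H\cap X\mid H\in\A\}$ inherits the multiplicities of $\A$. Pulling back forms gives the \textbf{restriction maps}
\[
\res^p_X\colon\Omega^p(\A)\longrightarrow\Omega^p(\A\cap X).
\]
Our starting point is the following result, which was Conjecture~7.3 in Ziegler's paper \cite{Z2}.

\begin{theorem}[Abe--Denham, {\cite[Theorem 3.1]{AD2}}]\label{thm:AD}
Let $\A$ be simple and free, and let $X$ be generic with $k\ge3$. Then $\res^1_X$ is surjective, and $\Omega^1(\A\cap X)$ is minimally generated by $\ell$ elements.
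\end{theorem}

Abe and Denham cut by one hyperplane at a time and use Bath's regularity bound \cite{Ba}. Their argument needs only $\pd\Omega^1(\A)\le k-2$, and under that hypothesis it also bounds $\pd\Omega^1(\A\cap X)$; see \cite[Theorems 3.6, 3.7]{AD2}. They show by an example that the hypothesis cannot simply be dropped.

The known results for forms of higher order assume local freeness. Musta\c{t}\u{a} and Schenck \cite{MS} resolved the modules $\Omega^p(\A)$ of a locally free arrangement with $\pd\Omega^1(\A)=1$, extending the work of Rose and Terao \cite{RT} on generic arrangements. By \cite{AD2}, this covers generic cuts of free arrangements. More recently, Abe \cite[Theorem 3.1]{A} showed that if $\A$ is tame, and both $\A$ and $\A\cup\{H\}$ are locally free along $H$, then the restriction to $H$ is tame. His proof also gives the surjectivity of the restriction maps in orders $p\le\ell-3$.

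Here we replace these sufficient conditions by an exact one, with no assumption of freeness, tameness or local freeness. It is expressed through the numbers
\begin{equation}\label{eq:lambda}
\lambda_p(\A):=\max_{0\le q\le p}\big(\pd\Omega^q(\A)+p-q\big),
\end{equation}
where the zero module has projective dimension $-\infty$. Note that $\lambda_0(\A)=0$ and $\lambda_p(\A)=\max\{\pd\Omega^p(\A),\lambda_{p-1}(\A)+1\}$. In particular $\lambda_p(\A)\ge p$, with equality for all $p$ if and only if $\A$ is tame.

\begin{theorem}\label{thm:main}
For each $p\ge0$, the following are equivalent.
\begin{itemize}
\item[(a)] The map $\res^q_X$ is surjective for all $q\le p$.
\item[(b)] Every flat $Y$ which is not transverse to $X$ satisfies
\[
\lambda_p(\A_Y)\le\codim_X(X\cap Y)-2.
\]
\end{itemize}
When they hold, there are isomorphisms of graded vector spaces
\begin{equation}\label{eq:betti}
\Tor^R_i(\Omega^p(\A\cap X),\K)\cong\bigoplus_{j=0}^{p}\Tor^S_{i-j}(\Omega^{p-j}(\A),\K)^{\oplus\binom{c+j-1}{j}}
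\end{equation}
for all $i$. In particular, $\res^p_X$ sends minimal generating sets to minimal generating sets, and $\pd_R\Omega^p(\A\cap X)=\lambda_p(\A)$.
\end{theorem}

The criterion simplifies if either $X$ or $\A$ is well behaved.

\begin{cor}\label{cor:main}\leavevmode
\begin{itemize}
\item[(1)] If $X$ is generic, then \textup{(a)} holds if and only if $\lambda_p(\A)\le k-2$. In particular, for $k\ge3$ the map $\res^1_X$ is surjective if and only if $\pd\Omega^1(\A)\le k-2$.
\item[(2)] If $\A$ is tame, for example free, then \textup{(a)} holds if and only if $X$ is $(p+2)$-generic.
\item[(3)] Every generic cut of a tame arrangement is tame. If $X$ is a generic hyperplane, then $\A$ is tame if and only if $\res^q_X$ is surjective for all $q\le\ell-3$.
\end{itemize}
\end{cor}

So the hypothesis of Abe and Denham on the projective dimension is necessary for every arrangement. Their hypothesis on $X$ can be weakened: Theorem~\ref{thm:AD} holds for all $3$-generic subspaces, and fails for every $2$-generic subspace which is not $3$-generic.

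The next two theorems put no condition on $\A$. The first is a converse to Ziegler's conjecture.

\begin{theorem}\label{thm:converse}
Let $X$ be $3$-generic. Then $\Omega^1(\A\cap X)$ needs at least $\ell$ generators, and it can be generated by $\ell$ elements if and only if $\A$ is free.
\end{theorem}

The second makes quantitative the fact that generic cuts are not free, which is due to Yuzvinsky \cite{Yu}.

\begin{theorem}\label{thm:pd}
Let $X$ be generic with $k\ge3$. Then
\[
\pd_R\Omega^1(\A\cap X)=\min\big\{k-2,\ \max\{1,\pd\Omega^1(\A)\}\big\}.
\]
More generally, $\max_{q\le p}\pd_R\Omega^q(\A\cap X)=\min\{k-2,\lambda_p(\A)\}$ for all $p\ge0$.
\end{theorem}

Our last result concerns a second conjecture of Ziegler. A simple arrangement $\A$ is \textbf{$d$-critical} if $\Omega^1(\A)_{-d}\ne0$, while $\Omega^1(\A\setminus\{H\})_{-d}=0$ for all $H\in\A$. This forces $\abs{\A}-\abs{\A^H}\ge d$, where $\A^H$ is the restriction to $H$. Ziegler \cite[Conjecture 8.6]{Z2} expected equality for some $H$. Abe and Denham \cite[\S4]{AD2} found counterexamples, and in each one they list the difference is $d+1$. Generic cuts show that any excess can occur.

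\begin{theorem}\label{thm:gap}
For every integer $g\ge1$ there is a simple arrangement $\B$ in $\CC^3$ which is $d$-critical for $d=(g+1)(g+2)$ and satisfies $\abs{\B}-\abs{\B^H}=d+g$ for all $H\in\B$.
\end{theorem}

The proofs compare $\Omega^p(\A\cap X)$ with a complex built from the modules $\Omega^q(\A)$ for $q\le p$. This complex has two precursors. For free $\A$ it restricts to the resolution of an exterior power found by Lebelt \cite{Le} and used in \cite{MS}. For $c=1$ it is a truncation of the complex of Solomon and Terao \cite{ST}, taken with respect to a linear form. Cai, Chen, Zeng and Zhang \cite[Theorem 1.3]{CCZZ} recently characterized tameness by the acyclicity of the Solomon--Terao complex of a nondegenerate polynomial of degree at least two. Their proof, like ours, involves a splitting of Tor. We also mention that generic cuts of free arrangements are almost free divisors in the sense of Damon, whose differential forms were studied by Mond \cite{Mo}.

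\section{Preliminaries}

The hypotheses and conclusions of Theorems~\ref{thm:main}, \ref{thm:converse} and~\ref{thm:pd} are unaffected by extending the ground field. We therefore assume that $\K$ is infinite.

\begin{lemma}\label{lem:generic}
A subspace $X$ is $r$-generic if and only if $\codim_X(X\cap Y)\ge r$ for every flat $Y$ which is not transverse to $X$.
\end{lemma}

\begin{proof}
We have $\codim_X(X\cap Y)\le\codim Y$, with equality exactly when $Y$ is transverse. This gives the ``if'' part. If $X$ is $r$-generic, a non-transverse flat $Y$ has codimension greater than $r$. It thus lies in a flat $Z$ of codimension $r$, and $\codim_X(X\cap Y)\ge\codim_X(X\cap Z)=r$.
\end{proof}

For a prime $\pp$ of $S$, let $Y(\pp)$ be the intersection of the hyperplanes $H\in\A$ with $\alpha_H\in\pp$. We regard primes of $R$ as primes of $S$, and write $\mm$ for the homogeneous maximal ideal. A prime $\pp$ of $R$ contains the ideal of $X\cap Y(\pp)$, so $X\cap Y(\pp)\ne0$ whenever $\pp\ne\mm$.

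The following facts are standard and do not require $\A$ to be essential. See \cite[Chapter 4]{OT} and, for multiplicities, \cite{Z1}, \cite[\S2]{AD1} and \cite[\S2]{A}.

\begin{prop}\label{prop:standard}\leavevmode
\begin{itemize}
\item[(1)] The module $\Omega^p(\A)$ is reflexive, and $\frac{d\alpha_H}{\alpha_H}\wedge\Omega^p(\A)\subseteq\Omega^{p+1}(\A)$ for all $H\in\A$. If $\A$ is free, so is each $\Omega^p(\A)$.
\item[(2)] For every prime $\pp$ we have $\Omega^p(\A)_\pp=\Omega^p(\A_{Y(\pp)})_\pp$.
\item[(3)] Let $Y$ be a flat, write $V=V_1\oplus Y$, and let $\A_1:=\A_Y\cap V_1$ be the essentialization of $\A_Y$. Then
\[
\Omega^p(\A_Y)=\bigoplus_{a+b=p}\Omega^a(\A_1)\otimes_\K\Omega^b_Y.
\]
\end{itemize}
\end{prop}

By (3), a minimal resolution of $\Omega^q(\A_Y)$ is extended from $\K[V_1]$, so it remains minimal after localizing at the ideal of $Y$. Together with (1), (2) and the definition \eqref{eq:lambda}, this gives
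\begin{gather}
\pd\Omega^q(\A_Y)\le\max\{0,\codim Y-2\},\label{eq:refl}\\
\lambda_p(\A_1)=\lambda_p(\A_Y)\le\lambda_p(\A).\label{eq:local}
\end{gather}

We also need projective dimensions of complexes. A bounded complex $F$ of finitely generated graded $S$-modules is quasi-isomorphic to a finite minimal complex of free modules. We let $\pd F$ be the largest $i$ with $\Tor_i^S(F,\K)\neq0$.

\begin{lemma}\label{lem:duality}
Let $F$ be such a complex, and let $R$ be the coordinate ring of any subspace of dimension $k$.
\begin{itemize}
\item[(1)] $\pd F$ is the largest $i$ with $\Ext^i_S(F,R)\ne0$.
\item[(2)] $H^i_\mm(F\Lot R)=0$ if and only if $\Ext^{k-i}_S(F,R)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $F$ minimal and free. For $i=\pd F$, the module $\Ext^i_S(F,R)$ is the cokernel of a map to a nonzero free $R$-module whose matrix has entries in $\mm$. This proves (1). Part (2) is local duality \cite[Chapter V, \S6]{Ha}, because $\Ext_R(F\Lot R,R)=\Ext_S(F,R)$.
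\end{proof}

\section{Ziegler's conjecture for forms of all orders}

This section contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We first construct the comparison complex.

Let $W\subseteq V^*$ be the space of linear forms vanishing on $X$, with basis $z_1,\ldots,z_c$. Let $\Gamma_j(W):=(\Sym^jW^*)^*$ be its $j$th divided power, placed in internal degree zero. It has dimension $\binom{c+j-1}{j}$. Multiplication by the dual basis of $W^*$ transposes to commuting maps $\partial_1,\ldots,\partial_c\colon\Gamma_j(W)\to\Gamma_{j-1}(W)$. Define $C^p=C^p(\A,X)$ by
\[
C^p_j:=\Gamma_j(W)\otimes_\K\Omega^{p-j}(\A)\quad(0\le j\le p),\qquad
\delta:=\sum_{s=1}^c\partial_s\otimes(dz_s\wedge-),
\]
with $C^p_j$ in homological degree $j$. The differential $\delta$ does not depend on the basis of $W$. It has square zero because the $\partial_s$ commute and the $dz_s$ generate an exterior algebra.

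Put $G^p:=C^p\Lot R$. The module $H_0(G^p)$ is the quotient of $\Omega^p(\A)$ by the submodules $z_s\Omega^p(\A)$ and $dz_s\wedge\Omega^{p-1}(\A)$, all of which restrict to zero. So $\res^p_X$ induces a morphism
\[
\varepsilon^p=\varepsilon^p(\A,X)\colon G^p\longrightarrow\Omega^p(\A\cap X).
\]
These definitions also make sense if $\A$ is not essential, or if $X=V$. In the latter case $\varepsilon^p$ is the identity.

\begin{prop}\label{prop:tor}
For all $i$ there is a graded isomorphism
\[
\Tor^S_i(C^p,\K)\cong\bigoplus_{j=0}^p\Gamma_j(W)\otimes_\K\Tor^S_{i-j}(\Omega^{p-j}(\A),\K).
\]
In particular, $\pd C^p=\lambda_p(\A)$.
\end{prop}

\begin{proof}
As $\A$ is essential, we may choose coordinates so that each $x_i$ defines a hyperplane of $\A$. Let $E$ be the exterior algebra over $S$ on generators $e_1,\ldots,e_\ell$ of exterior degree $1$ and internal degree $-1$. By Proposition~\ref{prop:standard}(1), letting $e_i$ act as $\frac{dx_i}{x_i}\wedge-$ makes $\bigoplus_q\Omega^q(\A)$ a finitely generated bigraded left $E$-module. If $z_s=\sum_ia_{si}x_i$, then $dz_s\wedge-$ is the action of
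\[
\zeta_s:=\sum_ia_{si}x_ie_i\in\mm E.
\]

Choose a resolution $P_\bullet$ of this module by finitely generated bigraded free $E$-modules. Its part $P^q_\bullet$ of exterior degree $q$ is a free resolution of $\Omega^q(\A)$ over $S$. Left multiplication by $\zeta_s$ commutes with the differential of $P_\bullet$. Hence the modules $\Gamma_j(W)\otimes P^{p-j}_i$ form a double complex, with second differential $\sum_s\partial_s\otimes\zeta_s$. Its total complex is a free resolution of $C^p$.

The second differential vanishes after applying $-\otimes_S\K$, since $\zeta_s\in\mm E$. The isomorphism follows. The last assertion holds because $c\ge1$, so that each $\Gamma_j(W)$ is nonzero.
\end{proof}

\begin{lemma}\label{lem:onto}
If $q\ge1$ and $i>\lambda_{q-1}(\A)$, then the inclusion $\Omega^q(\A)=C^q_0\subseteq C^q$ induces a surjection $\Ext^i_S(C^q,R)\to\Ext^i_S(\Omega^q(\A),R)$.
\end{lemma}

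\begin{proof}
Filtering $C^q/C^q_0$ by its terms gives
\[
\pd(C^q/C^q_0)\le\max_{j\ge1}\big(j+\pd\Omega^{q-j}(\A)\big)=\lambda_{q-1}(\A)+1\le i.
\]
Thus $\Ext^{i+1}_S(C^q/C^q_0,R)=0$.
\end{proof}

Next we describe $\varepsilon^p$ locally. Given a flat $Y$, put $Y_1:=X\cap Y$ and choose a complement $X_1$ of $Y_1$ in $X$. Extend $X_1$ to a complement $V_1$ of $Y$ in $V$, and let $\A_1:=\A_Y\cap V_1$. We call $(\A_1,X_1)$ the \textbf{local pair} at $Y$.

The flats of $\A_1$ are the spaces $Z_1=Z\cap V_1$, where $Z\supseteq Y$ is a flat of $\A$. For these we have
\begin{equation}\label{eq:pair}
X+Z=(X_1+Z_1)\oplus Y,\qquad X\cap Z=(X_1\cap Z_1)\oplus Y_1.
\end{equation}
So $X_1=V_1$ if $Y$ is transverse to $X$. Otherwise $X_1$ is a proper subspace of $V_1$, and it is $2$-generic for $\A_1$.

\begin{lemma}\label{lem:local}
Let $\pp$ be a prime of $R=\K[X_1]\otimes\K[Y_1]$, where $(\A_1,X_1)$ is the local pair at $Y=Y(\pp)$. Up to quasi-isomorphism, $\varepsilon^p(\A,X)_\pp$ is the localization at $\pp$ of
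\[
\bigoplus_{a+b=p}\varepsilon^a(\A_1,X_1)\otimes_\K\Omega^b_{Y_1}.
\]
In particular, it is a quasi-isomorphism if $Y$ is transverse to $X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:standard}(2), applied to $\A$ and to $\A\cap X$, we may replace $\A$ by $\A_Y$. Write $Y=Y_1\oplus Y_2$. Then $W=W_1\oplus Y_2^*$, where $W_1\subseteq V_1^*$ is the annihilator of $X_1$. Divided and exterior powers of a direct sum decompose into tensor products. So Proposition~\ref{prop:standard}(3) gives an isomorphism of complexes
\[
C^p(\A_Y,X)\cong\bigoplus_{a+b+n=p}C^a(\A_1,X_1)\otimes_\K\Omega^b_{Y_1}\otimes_\K\K[Y_2]\otimes_\K L^n,
\]
where $L^n_j=\Gamma_j(Y_2^*)\otimes\bigwedge^{n-j}Y_2^*$.

Up to signs, $L^n$ is dual to the degree $n$ strand of the Koszul complex of $\Sym Y_2$. It is therefore exact for $n>0$, in any characteristic, while $L^0=\K$. The summands with $n>0$ are thus acyclic, and restriction to $X$ kills them. Applying $-\Lot R$ to a summand with $n=0$ gives $G^a(\A_1,X_1)\otimes_\K\Omega^b_{Y_1}$. Finally,
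\[
\Omega^p(\A_Y\cap X)=\bigoplus_{a+b=p}\Omega^a(\A_1\cap X_1)\otimes_\K\Omega^b_{Y_1}
\]
by Proposition~\ref{prop:standard}(3), and these decompositions are compatible with pullback of forms.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that $\varepsilon^q_\pp$ is a quasi-isomorphism for all primes $\pp\ne\mm$ of $R$. Then:
\begin{itemize}
\item[(1)] $\res^q_X$ is surjective if and only if $\Ext^{k-1}_S(C^q,R)=0$;
\item[(2)] $\varepsilon^q$ is a quasi-isomorphism if and only if $\lambda_q(\A)\le k-2$;
\item[(3)] $H^2_\mm(\Omega^q(\A\cap X))=0$ if and only if $\Ext^{k-2}_S(C^q,R)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be the cone of $\varepsilon^q$, indexed cohomologically. Then $H^i(T)=0$ for $i>0$, and $H^0(T)=\coker\res^q_X$. By hypothesis each $H^i(T)$ has finite length, so $H^i_\mm(T)=H^i(T)$. Since $\Omega^q(\A\cap X)$ is reflexive and $k\ge2$, its local cohomology vanishes in degrees at most $1$. The long exact sequence now gives
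\[
H^i(T)\cong H^{i+1}_\mm(G^q)\quad(i\le0),\qquad H^2_\mm(G^q)\cong H^2_\mm(\Omega^q(\A\cap X)).
\]
Lemma~\ref{lem:duality}(2) yields (1) and (3). It also shows that $T$ is acyclic if and only if $\Ext^i_S(C^q,R)=0$ for all $i\ge k-1$. By Lemma~\ref{lem:duality}(1) and Proposition~\ref{prop:tor}, this means $\lambda_q(\A)\le k-2$.
\end{proof}

Surjectivity amounts to the vanishing of only one Ext module. To prove that (b) is necessary, we must turn this into a bound on projective dimension. We use the following variant of the rigidity of Koszul homology.

\begin{prop}\label{prop:rigid}
Let $X\subseteq V$ be any subspace of dimension $k\ge2$, with coordinate ring $R$, and let $j\ge k-2$. Suppose that $\pd\Omega^q(\A_Y)\le j$ for every flat $Y$ with $X\cap Y\ne0$. If $\Ext^j_S(\Omega^q(\A),R)=0$, then $\pd\Omega^q(\A)<j$.
\end{prop}

\begin{proof}
Put $M:=\Omega^q(\A)$. By Lemma~\ref{lem:duality}(1) we have $\pd M\ne j$, so it is enough to show that $\pd M\le j$. We use induction on $\codim X$. If $X=V$, then $\pd M\le\ell-2\le j$ by reflexivity.

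Otherwise, choose a vector $v$ outside all those subspaces $X+Y$, for $Y\in L(\A)$, which are different from $V$. In particular $v\notin X$. Let $X':=X+\K v$ and $R':=\K[X']$. Suppose that a flat $Y$ has $X'\cap Y\ne0$ and $X\cap Y=0$. Then $v\in X+Y$, so $V=X\oplus Y$ and $\codim Y=k$. By \eqref{eq:refl}, $\pd\Omega^q(\A_Y)\le k-2\le j$. Hence $\pd\Omega^q(\A_Y)\le j$ for every flat $Y$ with $X'\cap Y\ne0$. By Proposition~\ref{prop:standard}(2), the module $N:=\Ext^{j+1}_S(M,R')$ has finite length.

Write $R=R'/(z)$ for a linear form $z$. The exact sequence
\[
0=\Ext^j_S(M,R)\longrightarrow N[-1]\stackrel{z}{\longrightarrow}N
\]
shows that $z$ acts injectively on $N$, and so $N=0$. The induction hypothesis, applied to $X'$ and $j+1$, gives $\pd M<j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that (a) and (b) are both equivalent to the following condition:
\begin{itemize}
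\item[(c)] $\varepsilon^q$ is a quasi-isomorphism for all $q\le p$.
\end{itemize}
Clearly (c) implies (a). It also gives $\Tor^R_i(\Omega^p(\A\cap X),\K)\cong\Tor^S_i(C^p,\K)$, so that \eqref{eq:betti} follows from Proposition~\ref{prop:tor}. The last assertions of the theorem follow from \eqref{eq:betti} and surjectivity.

We argue by induction on $\ell$. For $\ell\le2$ there is no proper $2$-generic subspace, and hence nothing to prove.

\smallskip
\emph{Step 1. If \textup{(a)} or \textup{(b)} holds, then:
\begin{itemize}
\item[(i)] $\varepsilon^q_\pp$ is a quasi-isomorphism for all $q\le p$ and all primes $\pp\ne\mm$ of $R$;
\item[(ii)] the inequality in \textup{(b)} holds for each non-transverse flat $Z$ with $X\cap Z\ne0$.
\end{itemize}}

Let $\pp\ne\mm$ and $Y:=Y(\pp)$. If $Y$ is transverse, Lemma~\ref{lem:local} gives (i) at $\pp$. Suppose that it is not, and let $(\A_1,X_1)$ be the local pair at $Y$. Since $Y\ne0$, we have $\dim V_1<\ell$.

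If (b) holds for $(\A,X)$, then it holds for $(\A_1,X_1)$ by \eqref{eq:local} and \eqref{eq:pair}. Suppose instead that (a) holds for $(\A,X)$, and let $q\le p$. The summand with $b=0$ in Lemma~\ref{lem:local} gives
\[
\big((\coker\res^q_{X_1})\otimes_\K\K[Y_1]\big)_\pp=0.
\]
A nonzero graded cokernel would have $\K$ as a quotient. This is impossible, because $\pp$ contains the ideal of $Y_1$ and so $\K[Y_1]_\pp\ne0$. Thus (a) holds for $(\A_1,X_1)$.

In either case, $(\A_1,X_1)$ satisfies (a), (b) and (c) by induction. Condition (c) and Lemma~\ref{lem:local} give (i). For (ii), take $\pp$ to be the ideal of $X\cap Z$. Then $Y=Y(\pp)$ lies in $Z$, so it is not transverse. By \eqref{eq:local} and \eqref{eq:pair}, the required inequality is part of condition (b) for $(\A_1,X_1)$.

\smallskip
\emph{Step 2. \textup{(b)} implies \textup{(c)}.}
The flat $Y=0$ is not transverse, so $\lambda_q(\A)\le\lambda_p(\A)\le k-2$ for $q\le p$. Now apply (i) and Lemma~\ref{lem:cone}(2).

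\smallskip
\emph{Step 3. \textup{(a)} implies \textup{(b)}.}
By (ii), only the flats $Y$ with $X\cap Y=0$ remain. For these it suffices, by \eqref{eq:local}, to prove $\lambda_p(\A)\le k-2$. We show that $\lambda_q(\A)\le k-2$ for all $q\le p$, by induction on $q$. The case $q=0$ is clear.

Let $1\le q\le p$ and assume $\lambda_{q-1}(\A)\le k-2$. By (i) and Lemma~\ref{lem:cone}(1),
\begin{equation}\label{eq:vanish}
\Ext^{k-1}_S(C^q,R)=0.
\end{equation}
Lemma~\ref{lem:onto} then gives $\Ext^{k-1}_S(\Omega^q(\A),R)=0$.

Consider a flat $Y$ with $X\cap Y\ne0$. If it is transverse, then $\codim Y\le k-1$ and \eqref{eq:refl} applies. If it is not, then (ii) applies. In both cases $\pd\Omega^q(\A_Y)\le k-1$. Proposition~\ref{prop:rigid} with $j=k-1$ therefore gives $\pd\Omega^q(\A)\le k-2$. Hence
\[
\pd C^q=\lambda_q(\A)=\max\{\pd\Omega^q(\A),\lambda_{q-1}(\A)+1\}\le k-1.
\]
Equality is excluded by \eqref{eq:vanish} and Lemma~\ref{lem:duality}(1). So $\lambda_q(\A)\le k-2$.
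\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) By Lemma~\ref{lem:generic}, every non-transverse flat $Y$ has $X\cap Y=0$. The flat $Y=0$ is one of them, so \eqref{eq:local} reduces (b) to $\lambda_p(\A)\le k-2$.

(2) By \eqref{eq:local}, $\lambda_p(\A_Y)=p$ for every flat $Y$. Now use Lemma~\ref{lem:generic}.

(3) Let $\A$ be tame and $X$ generic. For $p\le k-2$, part (1) and Theorem~\ref{thm:main} give $\pd\Omega^p(\A\cap X)=p$. For larger $p$, reflexivity gives $\pd\Omega^p(\A\cap X)\le k-2<p$.

For a generic hyperplane, (1) shows that surjectivity for all $q\le\ell-3$ is equivalent to $\pd\Omega^q(\A)\le q$ for all $q\le\ell-3$. The remaining inequalities in the definition of tameness always hold, by reflexivity.
\end{proof}

\begin{example}\label{ex:boolean}
Let $Q=x_1\cdots x_\ell$, and let $X$ be the hyperplane $x_1+\cdots+x_{r+1}=0$, where $2\le r<\ell$. Then $X$ is $r$-generic but not $(r+1)$-generic, so (a) holds exactly for $p\le r-2$. For $r=3$ and $\ell\ge5$, the conclusion of Ziegler's conjecture holds although $X$ is not generic. For $r=2$ the cut is free, so $\Omega^1(\A\cap X)$ has only $\ell-1$ minimal generators. Thus Theorem~\ref{thm:converse} does not extend to $2$-generic subspaces.
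\end{example}

\begin{rem}
Let $\A$ be simple and tame with $n$ hyperplanes, and let $X$ be generic with $k\ge3$. Then \eqref{eq:betti} also determines the Betti numbers of the derivation module $D(\A\cap X)\cong\Omega^{k-1}(\A\cap X)[-n]$.

To see this, let $\Omega^p_0\subseteq\Omega^p$ be the kernel of contraction with the Euler derivation. For any nonempty simple arrangement, $\Omega^p\cong\Omega^p_0\oplus\Omega^{p-1}_0[1]$; see \cite[\S2]{DS}. By induction on $p$, formula \eqref{eq:betti} therefore holds with $\Omega_0$ in place of $\Omega$ for all $p\le k-2$. It remains to note that
\[
D(\A\cap X)\cong R[-1]\oplus\Omega^{k-2}_0(\A\cap X)[1-n].
\]
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} does not treat subspaces on which two hyperplanes coincide. We also do not know whether, in general, the surjectivity of $\res^p_X$ for a single $p\le k-2$ forces surjectivity in all lower orders.
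\end{rem}

\section{Generic cuts of arbitrary arrangements}

We now turn to the two statements which remain valid when restriction is not surjective. The last step of the next proof is a form of Horrocks' splitting criterion, which Abe and Yoshinaga \cite{AY} extended to reflexive sheaves. Here it follows from Proposition~\ref{prop:rigid}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $M:=\Omega^1(\A)$. Let $U\subseteq\Spec R$ be the complement of the subspaces $X\cap Y$, where $Y$ runs over the non-transverse flats. By Lemma~\ref{lem:generic}, these subspaces have codimension at least $3$ in $X$. Hence $H^0(U,\OO)=R$ and $H^1(U,\OO)=0$.

Let $\mathcal M$ and $\mathcal N$ be the sheaves on $U$ defined by $M\otimes_SR$ and $\Omega^1(\A\cap X)$. By Lemma~\ref{lem:local}, $\varepsilon^1$ is a quasi-isomorphism on $U$. This gives an exact sequence
\[
0\longrightarrow\OO_U^{\,c}\xrightarrow{(dz_1,\ldots,dz_c)}\mathcal M\longrightarrow\mathcal N\longrightarrow0,
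\]
where injectivity on the left holds because $\mathcal M$ and $\mathcal N$ have generic ranks $\ell$ and $k$. Put $\widehat M:=H^0(U,\mathcal M)$. Since $\Omega^1(\A\cap X)$ is reflexive, taking sections gives an exact sequence of graded $R$-modules
\[
0\longrightarrow R^c\longrightarrow\widehat M\longrightarrow\Omega^1(\A\cap X)\longrightarrow0.
\]
So $\widehat M$ is finitely generated of rank $\ell$.

In the coordinates of the proof of Proposition~\ref{prop:tor}, we have $dz_s=\sum_ia_{si}x_i\frac{dx_i}{x_i}\in\mm\widehat M$. Therefore $\widehat M$ and $\Omega^1(\A\cap X)$ have the same minimal number of generators. This number is at least $\ell$, and it equals $\ell$ if and only if $\widehat M$ is free. If $\A$ is free, then $\widehat M=M\otimes_SR$ is free.

Conversely, suppose that $\widehat M$ is free, so that $\mathcal M\cong\OO_U^{\,\ell}$. Choose a $3$-dimensional subspace $X_0\subseteq X$ such that $X_0\cap Y=0$ for every flat $Y$ with $\codim_X(X\cap Y)\ge3$. Put $R_0:=\K[X_0]$ and $U_0:=\Spec R_0\setminus\{\mm\}$, so that $U_0\subseteq U$.

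A flat $Y$ with $X_0\cap Y\ne0$ has $\codim_X(X\cap Y)\le2$. It is thus transverse to $X$ and has codimension at most $2$, so $\A_Y$ is free. Hence $M$ is free at every point of $U_0$, and $M\Lot R_0$ restricts on $U_0$ to the trivial bundle $\mathcal M|_{U_0}$. As $M\Lot R_0$ has no cohomology in positive degrees,
\[
H^2_\mm(M\Lot R_0)\cong H^1(U_0,\OO)^{\ell}=H^2_\mm(R_0)^\ell=0.
\]
By Lemma~\ref{lem:duality}(2), $\Ext^1_S(M,R_0)=0$. Proposition~\ref{prop:rigid}, applied to $X_0$ with $j=1$, shows that $M$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
The first formula is the case $p=1$ of the second. If $\lambda_p(\A)\le k-2$, the second follows from Corollary~\ref{cor:main}(1) and Theorem~\ref{thm:main}.

Otherwise, let $q\le p$ be the least integer with $\lambda_q(\A)\ge k-2$. Then $q\ge1$ and $\lambda_{q-1}(\A)\le k-3$. Reflexive $R$-modules have projective dimension at most $k-2$, so it suffices to show that $\pd\Omega^q(\A\cap X)=k-2$. If $\lambda_q(\A)=k-2$, this again follows from Theorem~\ref{thm:main}. We may thus assume that $\lambda_q(\A)>k-2$, which forces $\pd\Omega^q(\A)>k-2$.

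Since $X$ is generic, every flat $Y$ with $X\cap Y\ne0$ is transverse and has codimension at most $k-1$. By \eqref{eq:refl}, Proposition~\ref{prop:rigid} applies with $j=k-2$, and shows that $\Ext^{k-2}_S(\Omega^q(\A),R)\ne0$. Lemma~\ref{lem:onto} gives $\Ext^{k-2}_S(C^q,R)\ne0$.

The hypothesis of Lemma~\ref{lem:cone} holds by Lemma~\ref{lem:local}, so $H^2_\mm(\Omega^q(\A\cap X))\ne0$. Thus $\Omega^q(\A\cap X)$ has depth $2$, and its projective dimension is $k-2$.
\end{proof}

\section{Critical arrangements with arbitrary excess}

Abe and Denham \cite[\S4]{AD2} used the reflection arrangements of the groups $G(r,r,3)$ to refute Ziegler's conjecture on criticality. We take the same family in higher rank, where the excess grows, and cut it down to rank three.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\ell:=g+2$ and $r:=\ell+1$, so that $d=(\ell-1)(r-1)$. Let $\A$ be the simple arrangement in $\CC^\ell$ with $Q=\prod_{i<j}(x_i^r-x_j^r)$. By \cite[Corollary 6.86]{OT}, it is free with exponents
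\[
1,\ r+1,\ \ldots,\ (\ell-2)r+1,\ (\ell-1)(r-1).
\]
The last two are $d-1$ and $d$. Hence $\Omega^1(\A)_{-d}$ is spanned by a single nonzero form $\omega$.

The monomial matrices whose nonzero entries are $r$th roots of unity permute $\A$ transitively, and they preserve the line $\CC\omega$. Since $\omega$ has negative degree, it has a pole along some hyperplane of $\A$, and hence along all of them. So for each $H\in\A$ we have
\[
Q\omega\equiv f_H\,d\alpha_H\pmod{\alpha_H},\qquad 0\ne f_H\in\CC[H].
\]
The restriction of $\A$ to $x_1=x_2$ is defined by $x_2\prod_{2\le i<j}(x_i^r-x_j^r)$. By transitivity, every $H\in\A$ satisfies
\[
\abs{\A}-\abs{\A^H}=r\binom{\ell}{2}-r\binom{\ell-1}{2}-1=r(\ell-1)-1=d+g.
\]

Choose a generic $3$-dimensional subspace $X$ such that $f_H$ does not vanish identically on $H\cap X$ for any $H$. These requirements hold on a dense open subset of the Grassmannian; when $g=1$ we take $X=V$. Let $\B:=\A\cap X$.

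The map $\res^1_X$ is surjective by Corollary~\ref{cor:main}(2), or trivially if $X=V$. So $\Omega^1(\B)_{-d}$ is spanned by $\res^1_X\omega$. By the choice of $X$, this form has a pole along every hyperplane of $\B$. For each $H\in\B$, the space $\Omega^1(\B\setminus\{H\})_{-d}$ lies in $\Omega^1(\B)_{-d}$ and consists of forms regular along $H$, so it is zero. Thus $\B$ is $d$-critical.

Finally, $\abs{\B}=\abs{\A}$. Two distinct codimension $2$ flats inside $H\in\A$ meet in a flat of codimension $3$, so they cut $X$ in distinct lines. Hence $\abs{\B^{H\cap X}}=\abs{\A^H}$, and $\abs{\B}-\abs{\B^{H\cap X}}=d+g$ for every $H\in\A$.
\end{proof}

\begin{thebibliography}{CCZZ}

\bibitem[A]{A}
T. Abe, Tame arrangements. arXiv:2504.14902 (2025).

\bibitem[AD1]{AD1}
T. Abe and G. Denham, Deletion-restriction for logarithmic forms on multiarrangements. arXiv:2203.04816 (2022).

\bibitem[AD2]{AD2}
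T. Abe and G. Denham, On Ziegler's conjectures for logarithmic derivations of arrangements. arXiv:2307.08173 (2023).

\bibitem[AY]{AY}
T. Abe and M. Yoshinaga, Splitting criterion for reflexive sheaves. \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008), 1887--1891.

\bibitem[Ba]{Ba}
D. Bath, Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to $\mathcal D_X$-modules. arXiv:2202.01462 (2022).

\bibitem[CCZZ]{CCZZ}
H. Cai, H. Chen, S. Zeng and S. Zhang, Solomon--Terao algebras: top degree, dimension, and homology. arXiv:2610.16951 (2026).

\bibitem[DS]{DS}
G. Denham and M. Schulze, Complexes, duality and Chern classes of logarithmic forms along hyperplane arrangements. arXiv:1004.4237 (2010).

\bibitem[Ha]{Ha}
R. Hartshorne, \textit{Residues and duality}. Lecture Notes in Math. \textbf{20}, Springer-Verlag, 1966.

\bibitem[Le]{Le}
K. Lebelt, Freie Aufl\"osungen \"au{\ss}erer Potenzen. \textit{Manuscripta Math.} \textbf{21} (1977), 341--355.

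\bibitem[Mo]{Mo}
D. Mond, Differential forms on free and almost free divisors. \textit{Proc. London Math. Soc.} \textbf{81} (2000), 587--617.

\bibitem[MS]{MS}
M. Musta\c{t}\u{a} and H. Schenck, The module of logarithmic $p$-forms of a locally free arrangement. \textit{J. Algebra} \textbf{241} (2001), 699--719.

\bibitem[OT]{OT}
P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}. Grundlehren Math. Wiss. \textbf{300}, Springer-Verlag, 1992.

\bibitem[RT]{RT}
L. Rose and H. Terao, A free resolution of the module of logarithmic forms of a generic arrangement. \textit{J. Algebra} \textbf{136} (1991), 376--400.

\bibitem[ST]{ST}
L. Solomon and H. Terao, A formula for the characteristic polynomial of an arrangement. \textit{Adv. Math.} \textbf{64} (1987), 305--325.

\bibitem[Yu]{Yu}
S. Yuzvinsky, The first two obstructions to the freeness of arrangements. \textit{Trans. Amer. Math. Soc.} \textbf{335} (1993), 231--244.

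\bibitem[Z1]{Z1}
G. M. Ziegler, Multiarrangements of hyperplanes and their freeness. In \textit{Singularities (Iowa City, 1986)}, Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989, 345--359.

\bibitem[Z2]{Z2}
G. M. Ziegler, Combinatorial construction of logarithmic differential forms. \textit{Adv. Math.} \textbf{76} (1989), 116--154.

\end{thebibliography}

\end{document}
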